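\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Balanced Graph Partitions Under Degree Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph of average degree $\bar d$ has a partition into $q$ parts of nearly equal size in which each vertex $v$ has at least $d(v)/q-O(\sqrt{\bar d})$ neighbors in its own part, and another in which it has at most $d(v)/q+O(\sqrt{\bar d})$.
This gives asymptotically optimal balanced versions of the theorems of Stiebitz and Lov\'asz.
We also show that for exact bisections no error term of the form $o(d(v))$ is possible.
\end{abstract}

\section{Introduction}

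All graphs are finite and simple. Let $G=(V,E)$ be a graph.
For $v\in V$ and $A\subseteq V$, we write $d_A(v)$ for the number of neighbors of $v$ in $A$, and $d(v)$ for $d_V(v)$.
The average degree of $G$ is $\bar d=2|E|/|V|$.
Parts of a partition may be empty.
A \emph{bisection} is a partition of $V$ into two parts whose sizes differ by at most one.

Lov\'asz \cite{Lo66} showed that every graph has a partition into $q$ parts in which each vertex $v$ has at most $d(v)/q$ neighbors in its own part.
In the other direction, following work of Thomassen \cite{Th83}, Stiebitz \cite{St96} proved that a graph of minimum degree at least $s+t+1$ splits into two non-empty parts of minimum degrees at least $s$ and $t$.
Wang and Wu \cite{WW22} proved the version for average degree, which was conjectured in \cite{CLNWY17}, and the version for maximum average degree was recently proved in \cite{GKKLP26}.
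None of these theorems controls the sizes of the parts.

Bollob\'as and Scott \cite{BS02} conjectured that every graph has a bisection in which each vertex $v$ has at least $(d(v)-1)/2$ neighbors in the other part.
Ji, Ma, Yan and Yu \cite{JMYY19} gave counterexamples, which left the question of how large the error term has to be.
See \cite{BL16} for related problems on regular graphs.
The closest earlier work is that of Ma and Wu \cite{MW26}.
They showed that for each $\varepsilon>0$, every graph has a bisection in which each vertex has at least $(1/4-\varepsilon)d(v)-O_\varepsilon(1)$ neighbors in its own part, and likewise for the other part.
In particular, minimum degree $(4+o(1))s$ forces a bisection whose parts have minimum degree at least $s$.
These bounds are a factor of two away from the unbalanced ones, and Ma and Wu identify this factor as a barrier for their method.
We recover it, for any number of parts, at the price of a small imbalance.

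\begin{thm}
\label{main}
Let $q\ge2$ and $k\ge1$ be integers. Every graph $G=(V,E)$ has a partition $(V_1,\dots,V_q)$ such that, for all $i$,
\begin{enumerate}
\item[(i)] $\big||V_i|-|V|/q\big|\le 2|E|/k^2+qk$;
\item[(ii)] $d_{V_i}(v)\ge d(v)/q-4qk$ for every $v\in V_i$.
\end{enumerate}
It also has a partition that satisfies (i) and
\begin{enumerate}
\item[(ii$'$)] $d_{V_i}(v)\le d(v)/q+4qk$ for every $v\in V_i$.
\end{enumerate}
\end{thm}

Fix $q$ and $\varepsilon>0$, and take $k=\lceil\sqrt{\bar d/\varepsilon}\,\rceil$.
Then the sizes of the parts are within $\varepsilon|V|+O(\sqrt{|V|})$ of $|V|/q$, and the error at every vertex is $O(\sqrt{\bar d})$, however large the maximum degree is.
Under a minimum degree condition, the average degree disappears from the statement.

\begin{cor}
\label{cor}
Let $G$ be a graph on $n$ vertices with minimum degree at least $\delta\ge1$, where $\delta$ is an integer.
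Then $G$ has a partition into $q$ parts, each of size within $(2q+2)\delta^{-1/3}n$ of $n/q$, in which every vertex has at least $\delta/q-8q\delta^{2/3}$ neighbors in its own part.
It also has a partition with the same bound on the sizes in which every vertex has at least $(1-1/q)\delta-8q\delta^{2/3}$ neighbors outside its own part.
\end{cor}

\begin{proof}
Choose $\delta$ edges at each vertex. The chosen edges form a spanning subgraph with minimum degree at least $\delta$ and at most $\delta n$ edges.
Apply Theorem \ref{main} to this subgraph with $k=\lceil\delta^{2/3}\rceil\le2\delta^{2/3}$.
As $n>\delta$, the bound in (i) is at most $2\delta^{-1/3}n+2q\delta^{2/3}\le(2q+2)\delta^{-1/3}n$.
\end{proof}

Thus minimum degree $(2+o(1))s$ forces a partition into two parts of size $(1/2+o(1))n$ and minimum degree at least $s$.
The graph $K_{\delta+1}$ shows that the coefficients $1/q$ and $1-1/q$ in Corollary \ref{cor} cannot be improved.

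Our second theorem shows that some imbalance is necessary in Theorem \ref{main}.

\begin{thm}
\label{exact}
For every integer $r\ge2$ there is $\eta>0$ such that, for all sufficiently large $N$, there is a bipartite graph of average degree less than $6r$ with the following property.
In every bisection, either
\begin{enumerate}
\item[(i)] some vertex of degree $3r$ has at most $r$ neighbors in its own part; or
\item[(ii)] some vertex $v$ of degree at least $N$ has fewer than $(1/2-\eta)d(v)$ neighbors in its own part.
\end{enumerate}
The same holds with ``its own part'' replaced by ``the other part''.
\end{thm}

Let $\phi$ be any function with $\phi(d)=o(d)$.
Choose $r$ with $\phi(3r)<r/2$, and then $N$ such that $\phi(d)\le\eta d$ for all $d\ge N$.
The resulting graph has no bisection in which every vertex has at least $d(v)/2-\phi(d(v))$ neighbors in the other part, and likewise for its own part.
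So the Bollob\'as--Scott conjecture fails for \emph{every} sublinear error term.

Taking $N>r/\eta$ also shows that exact balance can cost an additive error of $\bar d/12$, whereas approximate balance costs $O(\sqrt{\bar d})$.
This linear order is correct.
Indeed, consider a bisection with the most, or the fewest, edges inside the parts.
Each part contains a vertex of degree at most $3\bar d$, and swapping any vertex with such a vertex from the other part does not help.
Hence the error is at most $3\bar d/2+1$.

We do not settle the remaining questions on exact bisections, namely whether one can attain $(1/2-\varepsilon)d(v)-O_\varepsilon(1)$ for each fixed $\varepsilon$, and whether the parts in Corollary \ref{cor} can be made equal.

As in \cite{CLNWY17,WW22}, we work with fractional partitions that have few fractional vertices.
The objective function is the one used by Lov\'asz, the number of edges inside the parts.
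Instead of optimizing it at a single partition, we raise it on a symmetric family of partitions.
This is a discrete form of the min-max principle of Lusternik and Schnirelmann \cite{LS34}, and balance is enforced by a Borsuk--Ulam argument, as in Alon's necklace theorem \cite{Al87}.
The main point is that if no nearly balanced partition is nearly stable, then local improvement raises the value on the whole family by a large amount, and this cannot happen many times.

\section{A strengthened version of Theorem \ref{main}}

For a prime number of parts we prove a stronger statement, in which the vertices carry weights and every vertex is nearly stable against a move to any other part.
For $A\subseteq V$, write $w(A)=\sum_{v\in A}w(v)$.

\begin{thm}
\label{main2}
Let $p$ be a prime, let $k\ge1$ be an integer and let $\sigma\in\{1,-1\}$.
Let $G=(V,E)$ be a graph, and let $w:V\to[0,\infty)$ have maximum $W>0$.
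Then there is a partition $(V_1,\dots,V_p)$ of $V$ such that, for all $i$ and $j$,
\begin{enumerate}
\item[(1)] $\sigma\big(d_{V_j}(v)-d_{V_i}(v)\big)\le w(v)+4pk$ for every $v\in V_i$;
\item[(2)] $|w(V_i)-w(V)/p|\le|E|/k+pkW$.
\end{enumerate}
\end{thm}

For example, take $p=2$, $w(v)=\varepsilon d(v)$ and $k=\lceil\varepsilon^{-2}\rceil$.
Then each vertex has at least $(1/2-\varepsilon)d(v)-4k$ neighbors in its own part (or in the other part, if $\sigma=-1$), with no dependence on the average degree.
The degree sum of each part is within $\varepsilon|E|+2k\Delta(G)$ of $|E|$.

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (ii) and (ii$'$) both say that
\begin{equation}
\label{eq:own}
\sigma\big(d(v)/q-d_{V_i}(v)\big)\le4qk\qquad(v\in V_i),
\end{equation}
with $\sigma=1$ and $\sigma=-1$ respectively. We use induction on $q$.

Suppose that $q=p$ is prime, and apply Theorem \ref{main2} with $w(v)=k$ for all $v$.
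Dividing (2) by $k$ gives
\begin{equation}
\label{eq:size}
\big||V_i|-|V|/p\big|\le|E|/k^2+pk.
\end{equation}
Averaging (1) over $j$, where the term $j=i$ is zero, bounds the left side of \eqref{eq:own} by $\frac{p-1}{p}(4p+1)k<4pk$.

Otherwise write $q=pq'$ with $p$ prime and $q'\ge2$.
Split $G$ into $q'$ parts by induction, and split the subgraph induced by each part into $p$ parts as above.
Note that $q'/p+p\le q'+p\le q$.
The left side of \eqref{eq:own} is at most $4q'k/p+4pk\le4qk$.
By \eqref{eq:size}, the size of each final part differs from $|V|/q$ by at most
$$\frac1p\Big(\frac{2|E|}{k^2}+q'k\Big)+\frac{|E|}{k^2}+pk\le\frac{2|E|}{k^2}+qk.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main2}}

Suppose that the theorem fails for $G$, $w$, $p$, $k$ and $\sigma$.
If $|V|\le k+1$, then every partition satisfies (1) and (2). So $|V|\ge k+2$.
Let $r=(p-1)k$.

We regard partitions as colorings $c:V\to\Z_p$.
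Let $\Sigma\subseteq\R^{\Z_p}$ be the simplex spanned by the unit vectors $e_i$, and let $P=\Sigma^V$.
A point $x\in P$ has coordinates $x_{v,i}$.
The extreme points of the polytope $P$, which we call \emph{corners}, are the colorings.
Let $F(x)$ be the smallest face of $P$ containing $x$.
Its corners are the colorings $c$ with $x_{v,c(v)}>0$ for all $v$.

For a coloring $c$ and a point $x\in P$, define
\begin{align*}
f(c)&:=\sigma\,|\{uv\in E:c(u)=c(v)\}|,\\
h_{v,i}(x)&:=\sigma\sum_{u:\,uv\in E}x_{u,i},\\
g_v(c)&:=\max_j h_{v,j}(c)-h_{v,c(v)}(c),\\
b(x)&:=\Big(\sum_{v\in V}w(v)x_{v,i}-w(V)/p\Big)_{i\in\Z_p}.
\end{align*}
We write $\|\cdot\|$ for the maximum norm.
Note that $h_{v,i}(x)$ does not depend on $x_v$, and that any two values of $f$ differ by at most $|E|$.

\begin{fact}
\label{basic}
The following statements hold.
\begin{enumerate}
\item[(1)] Recoloring $v$ from $i$ to $j$ in a coloring $c$ increases $f$ by $h_{v,j}(c)-h_{v,i}(c)$, and changes $b$ by a vector of norm at most $w(v)$.
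\item[(2)] If $x$ and $y$ lie in a common face of dimension at most $r$, then $|h_{v,i}(x)-h_{v,i}(y)|\le r$ for all $v$ and $i$, and $\|b(x)-b(y)\|\le rW$.
\item[(3)] If $c$ is a coloring with $\|b(c)\|\le|E|/k+pkW$, then $g_v(c)>w(v)+4pk$ for some vertex $v$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (1) follows from the definitions.
In (2), we have $x_u\ne y_u$ for at most $r$ vertices $u$.
Part (3) restates the assumption that the theorem fails.
\end{proof}

The group $\Z_p$ acts on $P$ by shifting the colors.
The functions $f$ and $g_v$ are invariant, and $b$ is equivariant.
Since $p$ is prime, the proper faces of $P$ are permuted freely.
These include all faces of dimension at most $r+p-1$, because $r+p-1<(p-1)|V|=\dim P$.

For an invariant set $S$ of colorings, let $K(S)$ be the complex of all faces of dimension at most $r$ whose corners all lie in $S$.
We measure $K(S)$ by its $\Z_p$-index.
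Let $J_a$ be the join of $a+1$ copies of $\Z_p$.
For a $\Z_p$-space $X$, let $\ind X$ be the least $a$ such that there is an equivariant continuous map $X\to J_a$, and set $\ind\emptyset=-1$.
We use four standard facts; see \cite[Proposition 6.2.4]{Ma03} for the first three and \cite[Theorem II.2.1]{tD87} for the last.
\begin{enumerate}
\item[(a)] If there is an equivariant continuous map $X\to Y$, then $\ind X\le\ind Y$.
\item[(b)] If $X$ is $(a-1)$-connected, then $\ind X\ge a$.
\item[(c)] A finite free $\Z_p$-cell complex of dimension $a$ has index at most $a$.
\item[(d)] Every equivariant continuous map between free $\Z_p$-cell complexes is equivariantly homotopic to a cellular map.
\end{enumerate}

First we show that discarding the unbalanced colorings costs little.

\begin{lem}
\label{slice}
Let $S$ be an invariant set of colorings, and let $S_0=\{c\in S:\|b(c)\|\le pkW\}$.
Then $\ind K(S_0)\ge\ind K(S)-(p-1)$.
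\end{lem}

\begin{proof}
Suppose that $x\in K(S)$ and $\|b(x)\|\le W$.
By Fact \ref{basic}(2), each corner $c$ of $F(x)$ has $\|b(c)\|\le(r+1)W\le pkW$. So $x\in K(S_0)$.

The non-zero vectors of $\R^{\Z_p}$ with coordinate sum zero project radially and equivariantly onto a translate of the boundary of $\Sigma$.
This boundary is a free complex of dimension $p-2$.
By (c), there is an equivariant map $\psi$ from $\{x\in K(S):b(x)\ne0\}$ to $J_{p-2}$.
If $S_0$ is empty, then $\psi$ is defined on all of $K(S)$, and we are done.

Otherwise let $a=\ind K(S_0)$, and take an equivariant map $\varphi:K(S_0)\to J_a$.
Put $t(x)=\min\{1,\|b(x)\|/W\}$.
Then $\varphi(x)$ is defined when $t(x)<1$, and $\psi(x)$ is defined when $t(x)>0$.
Hence
$$x\mapsto(1-t(x))\,\varphi(x)\oplus t(x)\,\psi(x)$$
is an equivariant continuous map from $K(S)$ to $J_a*J_{p-2}=J_{a+p-1}$.
\end{proof}

Next we show that local improvement costs nothing.
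An \emph{improvement at $v$} of a coloring is obtained by recoloring $v$ so that $f$ increases by more than $w(v)$.

\begin{lem}
\label{push}
Let $S$ be an invariant set of colorings and let $v\in V$.
Let $S'$ be the set of colorings $c$ such that
\begin{enumerate}
\item[(1)] $c\in S$, or $c$ is an improvement at $v$ of a member of $S$; and
\item[(2)] $g_v(c)\le w(v)+4pk$.
\end{enumerate}
Then $S'$ is invariant, and $\ind K(S')\ge\ind K(S)$.
\end{lem}

\begin{proof}
The definition of $S'$ is symmetric in the colors, so $S'$ is invariant.
Let $\theta=w(v)+2r+1$.
For $x\in K(S)$, write $h_i=h_{v,i}(x)$ and $M=\max_i h_i$, and set
$$\lambda_i=\min\big\{1,\max\{0,M-h_i-\theta\}\big\},\qquad
\beta_i=\frac{\max\{0,h_i-M+1\}}{\sum_j\max\{0,h_j-M+1\}}.$$
The denominator is at least $1$, and $\beta=(\beta_i)_i\in\Sigma$.
Define $x'\in P$ by $x'_u=x_u$ for $u\ne v$ and
$$x'_v=\sum_i x_{v,i}\big((1-\lambda_i)e_i+\lambda_i\beta\big).$$
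The map $x\mapsto x'$ is continuous and equivariant, and $F(x')$ has dimension at most $r+p-1$.
We claim that every corner $c$ of $F(x')$ lies in $S'$.

Let $j=c(v)$.
Since $x'$ agrees with $x$ outside $v$, some corner of $F(x)$ agrees with $c$ outside $v$.
Fact \ref{basic}(2) therefore gives
\begin{equation}
\label{eq:close}
|h_{v,i}(c)-h_i|\le r\qquad\text{for all }i.
\end{equation}

We check (1). If $x_{v,j}>0$, then $c$ is a corner of $F(x)$, so $c\in S$.
Otherwise, as $x'_{v,j}>0$, we have $\beta_j>0$, and there is a color $i$ with $x_{v,i}>0$ and $\lambda_i>0$.
Thus $h_j>M-1$ and $h_i<M-\theta$.
By \eqref{eq:close},
$$h_{v,j}(c)-h_{v,i}(c)>\theta-1-2r=w(v).$$
Recoloring $v$ with $i$ turns $c$ into a corner of $F(x)$, and $c$ is an improvement at $v$ of this corner.

We check (2). Suppose that $g_v(c)>w(v)+4pk$.
As $4pk\ge4r+4$, \eqref{eq:close} gives $M-h_j>\theta+1$.
Then $\lambda_j=1$ and $\beta_j=0$, so $x'_{v,j}=0$, a contradiction.
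This proves the claim.

We have mapped $K(S)$ equivariantly into the free complex formed by the faces of dimension at most $r+p-1$ with all corners in $S'$.
The $r$-skeleton of this complex is $K(S')$.
Since $K(S)$ has dimension at most $r$, (d) gives an equivariant map $K(S)\to K(S')$. Now apply (a).
\end{proof}

Together, the two lemmas let us trade index for an increase in $f$.

\begin{lem}
\label{raise}
Let $S$ be an invariant set of colorings with $\ind K(S)\ge p-1$, and suppose that $f\ge a$ on $S$.
Then there is an invariant set $S^*$ such that $f>a+|E|/k$ on $S^*$ and $\ind K(S^*)\ge\ind K(S)-(p-1)$.
\end{lem}

\begin{proof}
We maintain an invariant set $T$ such that $\ind K(T)\ge\ind K(S)-(p-1)\ge0$ and
\begin{equation}
\label{eq:inv}
\|b(c)\|\le pkW+f(c)-a\qquad\text{for all }c\in T.
\end{equation}
In particular, $T$ is never empty.
By Lemma \ref{slice}, we may start with $T=S_0$.

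Let $z\in T$ minimize $f$. If $f(z)>a+|E|/k$, we stop and take $S^*=T$.
Otherwise \eqref{eq:inv} gives $\|b(z)\|\le pkW+|E|/k$.
By Fact \ref{basic}(3), there is a vertex $v$ with $g_v(z)>w(v)+4pk$.
Replace $T$ by the set $T'$ that Lemma \ref{push} gives for this $v$.
The index does not decrease.
Also \eqref{eq:inv} is preserved, because an improvement at $v$ increases $f$ by more than $w(v)$ and increases $\|b\|$ by at most $w(v)$.

We have $z\notin T'$, and every coloring in $T'\setminus T$ has value greater than $f(z)$.
So each step either increases the minimum of $f$ on the current set, or keeps the minimum and reduces the number of colorings that attain it.
There are finitely many colorings, so the process stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $S$ be the set of all colorings.
Then $K(S)$ is the $r$-skeleton of the polytope $P$, which is $(r-1)$-connected.
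By (b), $\ind K(S)\ge r=(p-1)k$.
Apply Lemma \ref{raise} $k$ times, starting with $a=\min f$.
We obtain a set of colorings whose complex has non-negative index, and on which $f>\min f+|E|$.
This set is non-empty, so two values of $f$ differ by more than $|E|$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{exact}}

Here $r\ge2$ is the integer in the statement of the theorem.
We start from sets $S_1,\dots,S_m$ of size $2r$, any two of which share at most one point, such that every $2$-coloring of their union makes some $S_i$ monochromatic.
By the Hales--Jewett theorem \cite{HJ63}, the combinatorial lines of $\{1,\dots,2r\}^\ell$ have these properties when $\ell$ is large.
Let $P_1,\dots,P_m$ be disjoint sets of $r$ new points each.
Put $T_i=S_i\cup P_i$ and $U=T_1\cup\dots\cup T_m$.
Define
$$R=4r+5,\qquad\eta=\frac{1}{96rR^{m-1}},$$
and let $N\ge4(|U|+1)$ be an integer.

The graph $G=(V,E)$ consists of $U$ and disjoint new sets $B_1,\dots,B_m$, where $B_i$ has size $n_i=NR^{m-i}$.
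Each vertex of $B_i$ is joined to all of $T_i$, and there are no other edges.
So $G$ is bipartite, the vertices of each $B_i$ have degree $3r$, the vertices of $U$ have degree at least $N$, and the average degree is less than $6r$.
Moreover $|E|=3r\sum_i n_i\le6rNR^{m-1}$, so
\begin{equation}
\label{eq:eta}
4\eta|E|\le N/4.
\end{equation}

Suppose that a bisection $x:V\to\{1,-1\}$ satisfies neither (i) nor (ii).
Let $\sigma=1$ for the statement about the own part, and $\sigma=-1$ for the statement about the other part.
Define
$$y_i=\sigma\sum_{v\in B_i}x_v,\qquad z_i=\sum_{u\in T_i}x_u,\qquad h_u=\sum_{i:\,u\in T_i}y_i\quad(u\in U).$$
Since (i) fails, $\sigma x_vz_i\ge(r+1)-(2r-1)=2-r$ for every $v\in B_i$.
Consequently, if $|z_i|\ge r-1$, then $B_i$ is monochromatic and $|y_i|=n_i$.
Some $S_i$ is monochromatic, and for this $i$ we have $|z_i|\ge r$.
Let $j$ be the least index with $|z_j|\ge r-1$, and put
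$$Y_1=\sum_{i<j}|y_i|,\qquad Y_2=\sum_{i>j}|y_i|.$$
Then $|y_j|=n_j$ and $Y_2<n_j/(R-1)$.

Since (ii) fails, $x_uh_u\ge-2\eta d(u)$ for every $u\in U$, and hence $x_uh_u\ge|h_u|-4\eta d(u)$.
Summing over $U$, and using \eqref{eq:eta} and the choice of $j$, we get
\begin{equation}
\label{eq:upper}
\sum_{u\in U}|h_u|-\frac N4\le\sum_{u\in U}x_uh_u=\sum_i y_iz_i\le3rn_j+(r-2)Y_1+3rY_2.
\end{equation}
On the other hand, $h_u=y_i$ for $u\in P_i$, so the sets $P_i$ contribute $r(n_j+Y_1+Y_2)$ to $\sum_u|h_u|$.
As $|S_i\cap S_j|\le1$ for $i\ne j$, the set $S_j$ contributes at least $|\sum_{u\in S_j}h_u|\ge2rn_j-Y_1-Y_2$.
Therefore
$$\sum_{u\in U}|h_u|\ge3rn_j+(r-1)(Y_1+Y_2).$$
Together with \eqref{eq:upper}, this gives $Y_1\le(2r+1)Y_2+N/4$.

Finally, $x$ is a bisection, so $|\sum_i y_i|\le|U|+1\le N/4$. Thus
$$n_j\le Y_1+Y_2+\frac N4\le(2r+2)Y_2+\frac N2<\frac{n_j}{2}+\frac N2\le n_j,$$
a contradiction. \qed

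\begin{thebibliography}{99}

\bibitem{Al87}
N. Alon. Splitting necklaces. \textit{Adv. Math.}, \textbf{63} (1987), 247--253.

\bibitem{BL16}
A. Ban and N. Linial. Internal partitions of regular graphs. \textit{J. Graph Theory}, \textbf{83} (2016), 5--18.

\bibitem{BS02}
B. Bollob\'as and A.D. Scott. Problems and results on judicious partitions. \textit{Random Structures Algorithms}, \textbf{21} (2002), 414--430.

\bibitem{CLNWY17}
E. Cs\'oka, I. Lo, S. Norin, H. Wu and L. Yepremyan. The extremal function for disconnected minors. \textit{J. Combin. Theory Ser. B}, \textbf{126} (2017), 162--174.

\bibitem{tD87}
T. tom Dieck. \textit{Transformation Groups}. de Gruyter, Berlin, 1987.

\bibitem{GKKLP26}
A. Grzesik, L. Kopfov\'a, G. Kucheriya, B. Li and M. Prorok. Proof of the mad conjecture and its coloring applications. arXiv:2610.04645.

\bibitem{HJ63}
A.W. Hales and R.I. Jewett. Regularity and positional games. \textit{Trans. Amer. Math. Soc.}, \textbf{106} (1963), 222--229.

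\bibitem{JMYY19}
Y. Ji, J. Ma, J. Yan and X. Yu. On problems about judicious bipartitions of graphs. \textit{J. Combin. Theory Ser. B}, \textbf{139} (2019), 230--250.

\bibitem{Lo66}
L. Lov\'asz. On decomposition of graphs. \textit{Studia Sci. Math. Hungar.}, \textbf{1} (1966), 237--238.

\bibitem{LS34}
L. Lusternik and L. Schnirelmann. \textit{M\'ethodes topologiques dans les probl\`emes variationnels}. Hermann, Paris, 1934.

\bibitem{MW26}
J. Ma and H. Wu. Bisections of graphs under degree constraints. \textit{Advances in Combinatorics}, 2026:5.

\bibitem{Ma03}
J. Matou\v{s}ek. \textit{Using the Borsuk--Ulam Theorem}. Springer, Berlin, 2003.

\bibitem{St96}
M. Stiebitz. Decomposing graphs under degree constraints. \textit{J. Graph Theory}, \textbf{23} (1996), 321--324.

\bibitem{Th83}
C. Thomassen. Graph decomposition with constraints on the connectivity and minimum degree. \textit{J. Graph Theory}, \textbf{7} (1983), 165--167.

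\bibitem{WW22}
Y. Wang and H. Wu. Graph partitions under average degree constraint. arXiv:2202.08123.

\end{thebibliography}
\end{document}
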